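\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{propn}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}

\title{Energy Minima of the \(N\)-Body Problem\\ and the Dimension of Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
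\maketitle

\begin{abstract}
We ask when the energy of \(N\) Newtonian bodies in \(\R^d\) can have a local minimum at fixed angular momentum. For \(N\ge3\) it is known that this never happens in \(\R^3\), and that it does happen for three bodies in \(\R^4\). The eigenvalues of the inertia tensor define a web on shape space, and a minimum of the energy must minimise the potential on its leaf. From this we show that for \(d\le 7\) minima occur if and only if \(d\ge 2N-2\), and that for widely separated masses this inequality is necessary in every dimension. For general masses it ceases to be necessary from dimension ten onwards: we construct Lyapunov stable relative equilibria of seven bodies in \(\R^{10}\), and of \(7J\) bodies in \(\R^{12J-2}\). Dimensions eight and nine remain undecided.
\end{abstract}

\tableofcontents

\section*{Background and Outline}

The oldest way to prove that a motion is stable is to trap it with conserved quantities. For the \(N\)-body problem with potential
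\[
V=-\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad q_i\in\R^d,\quad m_i>0,
\]
and with the centre of mass fixed at the origin, the quantities at our disposal are the energy \(H\) and the angular momentum \(L\).

\begin{defn}
An \emph{\textbf{energy minimum}} is a state which is a local minimum of \(H\), not necessarily strict, among the states with the same angular momentum.
\end{defn}

Every energy minimum is a \emph{\textbf{relative equilibrium (RE)}}, that is, a solution which rotates uniformly as a rigid body. If the minimum is strict modulo rotations then the RE is Lyapunov stable modulo rotations, and all nearby solutions stay bounded forever. The circular Kepler orbits are the basic example.

In three dimensions they are the only example. There are no energy minima for \(N\ge3\) point masses. The significance of this fact for celestial mechanics was stressed by Scheeres \cite{scheeres}, and Moeckel extended it to disjoint rigid bodies \cite{moeckel17}. It rules out the simplest approach to what Herman called the oldest open question in dynamical systems, namely whether the unbounded solutions are dense \cite{herman}.

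It therefore came as a surprise when Dullin \& Scheurle \cite{ds} and Albouy \& Dullin \cite{ad20,ad23} found that three bodies in \(\R^4\) do have energy minima, so that Herman's question has a negative answer there. Now, the positions and velocities of \(N\) bodies span at most \(2N-2\) dimensions, and for \(N=3\) this number is four. So their result can be read in two ways. Perhaps a fourth dimension is all that is needed, and four or more bodies can also be trapped in \(\R^4\). Or perhaps the bodies must always use all \(2N-2\) dimensions. Stability in \(\R^4\) has been studied in \cite{apw,ss}, but to our knowledge the following question has not been decided for any pair with \(4\le d<2N-2\).

\begin{center}
\emph{For which \(N\) and \(d\) does the \(N\)-body problem have an energy minimum?}
\end{center}

We shall see that neither reading is correct, although the second holds up to dimension seven.

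\begin{thm}\label{low_thm}
Suppose the configuration of an energy minimum spans \(k\) dimensions. Then the motion spans exactly \(2k\) dimensions, and either \(k=N-1\) or \(k\ge4\). Consequently, if \(d\le7\) or if \(N\le5\), then an energy minimum exists for some choice of masses if and only if \(d\ge 2N-2\).
\end{thm}

In particular, four or more bodies in \(\R^4\) have no energy minimum, whatever their masses. The same threshold is necessary in all dimensions provided that no two masses are of comparable size.

\begin{thm}\label{separated_thm}
For each \(N\) there is an \(\epsilon>0\) with the following property. If \(m_{i+1}<\epsilon m_i\) for \(i=1,\dots,N-1\), then in any dimension the configuration of an energy minimum is a simplex, meaning that \(k=N-1\). For these masses there is no energy minimum when \(d<2N-2\).
\end{thm}

The hypothesis on the masses cannot be dropped.

\begin{thm}\label{high_thm}
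Let \(N=J(n+2)\) with \(n\ge5\) and \(J\ge1\), and let \(d\ge 2N-2-2J\). For a non-empty open set of masses the \(N\)-body problem in \(\R^d\) has an energy minimum which is strict modulo rotations. If \(n\ge9\) this set contains the case of equal masses.
\end{thm}

The first example has seven bodies in \(\R^{10}\): a regular 5-simplex with a lighter body at its centre. Taking \(J=1\) breaks the bound \(d\ge2N-2\) in every dimension \(d\ge10\), and taking \(n=5\) breaks it by a fixed proportion of \(N\). We have not been able to decide whether it can be broken for \(d=8\) or \(9\); see Remark~\ref{near_miss}. We also caution that the absence of energy minima does not by itself imply instability.

Our method comes from Arathoon's work on systems with \(\mathbf{SO}(3)\)-symmetry \cite{arathoon}. There the eigenvalues of the inertia tensor are treated as functions on shape space, their level sets form a web, and the generic RE are found as critical points of the potential on a leaf. For the \(N\)-body problem the corresponding first-order statement goes back to Albouy \& Chenciner \cite{ac}, whose balanced configurations are the critical points of \(V\) at fixed inertia spectrum. We use the idea at second order. One can slide a RE along its leaf without changing either the angular momentum or the kinetic energy. This removes the momentum constraint, which is awkward for large rotation groups, and leaves a question about the potential alone. We then sum the second variation over the directions of space, as in Earnshaw's theorem. Trace arguments of this kind were applied to central configurations by Pacella \cite{pacella} and Moeckel \cite{moeckel90}.

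The paper is arranged as follows. Section~1 introduces the web and proves the necessary conditions in Theorem~\ref{low_thm}. In Section~2 we examine the leaves in the limit of separated masses and prove Theorem~\ref{separated_thm}. In Section~3 we express the energy-momentum method of \cite{slm} in terms of the inertia eigenvalues, extending a computation made for three bodies in \cite{ds}. We apply it to regular simplices, which finishes Theorem~\ref{low_thm}, and then to the examples in Theorem~\ref{high_thm}.

\section{Main Result}

\subsection{Reduction}

We use the formalism of \cite{ac}. Give \(\R^N\) the inner product \(\langle f,g\rangle=\sum m_if_ig_i\), and let \(\D\) be the hyperplane \(\sum m_if_i=0\). A collection of vectors \(v_1,\dots,v_N\in\R^d\) with \(\sum m_iv_i=0\) is the same thing as a linear map
\[
v\colon\D\longrightarrow\R^d;\quad f\longmapsto\sum m_if_iv_i.
\]
We put \(\langle v,w\rangle=\sum m_i\,v_i\cdot w_i\), and note that \(vw^T=\sum m_iv_iw_i^T\). For \(e\in\R^d\) and \(\xi\in\D\) we write \(e\otimes\xi\) for the collection \(v_i=\xi_ie\).

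A state is a pair \((Q,P)\) of such maps, where \(Q\) holds the positions, assumed distinct, and \(P\) holds the velocities. The energy and angular momentum are
\[
H=\tfrac12|P|^2+V(Q),\qquad L=PQ^T-QP^T.
\]
Let \(r_{ij}=|q_i-q_j|\) and \(u_{ij}=(q_i-q_j)/r_{ij}\). The \emph{\textbf{Wintner--Conley matrix}} is the symmetric operator on \(\R^N\) given by
\begin{equation}\label{A_defn}
(Af)_i=\sum_{j\ne i}\frac{m_j(f_i-f_j)}{r_{ij}^3},\qquad\langle Af,f\rangle=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}(f_i-f_j)^2.
\end{equation}
It kills the constants and is positive definite on \(\D\). Differentiating the potential gives
\[
dV(v)=\langle QA,v\rangle,\qquad d^2V(v,v)=\langle vA,v\rangle-3\T(v),
\]
where
\begin{equation}\label{tidal}
\T(v)=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}\big(u_{ij}\cdot(v_i-v_j)\big)^2
\end{equation}
will be called the \emph{\textbf{tidal form}}. Newton's equations are \(\ddot Q=-QA\). Hence, for an antisymmetric matrix \(\Omega\), the state \((Q,P)\) generates the RE \(e^{t\Omega}Q\) precisely when
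\begin{equation}\label{RE_eqn}
P=\Omega Q\quad\text{and}\quad KQ=QA,\qquad\text{where }K=-\Omega^2.
\end{equation}

\begin{lem}\label{is_RE}
An energy minimum satisfies Eq.~\eqref{RE_eqn} for some \(\Omega\).
\end{lem}
\begin{proof}
Let \(E=\im Q+\im P\), and consider only states with values in \(E\), so that \(L\) takes values in \(\mathfrak{so}(E)\). The component of \(L\) along \(\Omega\in\mathfrak{so}(E)\) is \(\frac12\Tr(\Omega^TL)=\langle P,\Omega Q\rangle\). Its differential is \(\langle\delta P,\Omega Q\rangle-\langle\Omega P,\delta Q\rangle\). This vanishes only if \(\Omega Q=\Omega P=0\), which forces \(\Omega=0\). So \(L\) is a submersion at \((Q,P)\), and there is a Lagrange multiplier \(\Omega\) with \(P=\Omega Q\) and \(QA=-\Omega P\). Extend \(\Omega\) by zero on \(E^\perp\).
\end{proof}

\subsection{The Inertia Web}

The \emph{\textbf{inertia tensor}} of a configuration is \(S=QQ^T=\sum m_iq_iq_i^T\). A rigid rotation \(P=\Omega Q\) has
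\begin{equation}\label{locked}
L=\Omega S+S\Omega,\qquad \tfrac12|P|^2=\tfrac12\Tr(KS).
\end{equation}
The shape of the configuration is recorded by the Gram matrix \(Q^TQ\), which has the same non-zero eigenvalues \(\lambda_1,\dots,\lambda_k\) as \(S\). These are therefore functions on shape space. Following \cite{arathoon} we call their level sets the \emph{\textbf{inertia web}}, and by a \emph{\textbf{leaf}} we shall mean a common level set of all the eigenvalues. The leaf through \(Q\) consists of the shapes of those \(Q'\) with \(Q'Q'^T=S\).

Consider a RE and write \(F=\im Q\). Eq.~\eqref{RE_eqn} shows that \(K\) preserves \(F\). It also shows that \(KS=QAQ^T\) is symmetric, so \(K\) commutes with \(S\). Choose an orthonormal basis \(e_1,\dots,e_k\) of \(F\) consisting of common eigenvectors. Then
\begin{equation}\label{principal}
Q=\sum_{a=1}^k\sqrt{\lambda_a}\,e_a\otimes\xi_a,\qquad Ke_a=\omega_a^2e_a,\qquad A\xi_a=\omega_a^2\xi_a,
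\end{equation}
where the \(\xi_a=Q^Te_a/\sqrt{\lambda_a}\) are orthonormal. Since \(A\) is positive definite we may take \(\omega_a>0\). The orthogonal complement of the \(\xi_a\) in \(\D\) is \(\ker Q\). It is \(A\)-invariant and has dimension \(N-1-k\).

The second equation in \eqref{RE_eqn} says that \(Q\) is a critical point of the augmented potential \(V(Q')-\frac12\Tr(KQ'Q'^T)\), whose Hessian is
\begin{equation}\label{W_defn}
\W(v)=\langle vA,v\rangle-\langle Kv,v\rangle-3\T(v).
\end{equation}
If the eigenvalues are simple, the critical point equation for variations in \(F\) gives \(2\,dV=\sum\omega_a^2\,d\lambda_a\). This is the analogue of the multiplier equation in \cite{arathoon}. For an energy minimum we can say more.

\begin{lem}\label{leaf_lemma}
At an energy minimum, \(V\) has a local minimum on the leaf of the web. Moreover, \(\W(v)\ge0\) for every \(v\colon\D\to F\) such that \(vQ^T+Qv^T\) anticommutes with \(\Omega\). In particular, this holds whenever
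\begin{equation}\label{tangent}
vQ^T+Qv^T=0.
\end{equation}
\end{lem}
\begin{proof}
Let \(\Sigma\) be the set of \(Q'\colon\D\to F\) for which \(D=Q'Q'^T-S\) anticommutes with \(\Omega\). It contains the set \(D=0\) which represents the leaf. For \(Q'\in\Sigma\) we have
\[
\Tr(\Omega^2D)=-\Tr(\Omega D\Omega)=-\Tr(\Omega^2D),
\]
and so \(\Tr(KD)=0\). By Eq.~\eqref{locked} all the states \((Q',\Omega Q')\) with \(Q'\in\Sigma\) have the same angular momentum and the same kinetic energy. Thus \(V\) has a local minimum on \(\Sigma\) at \(Q\), and so does the augmented potential.

As \(Q\) maps onto \(F\), the map \(Q'\mapsto Q'Q'^T\) is a submersion at \(Q\) onto the symmetric operators on \(F\). Hence \(\Sigma\) is a manifold near \(Q\), and its tangent vectors are the \(v\) in the statement. Since \(Q\) is an unconstrained critical point of the augmented potential, the Hessian of the restriction to \(\Sigma\) is the restriction of \(\W\).
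\end{proof}

\subsection{The Special Case of Low Dimensions}

We apply the lemma twice. The first application shows that each axis of the configuration needs a plane of rotation to itself.

\begin{propn}\label{double}
At an energy minimum \(F\cap\Omega F=0\). The motion therefore spans \(2k\) dimensions.
\end{propn}
\begin{proof}
Because \(\Omega^2F=F\), the subspace \(F\cap\Omega F\) is \(\Omega\)-invariant, and \(\Omega\) is injective on it. If it is non-zero then it contains an \(\Omega\)-invariant plane. Let \(D\) be a reflection of this plane, extended by zero on the orthogonal complement. Then \(D\) is symmetric and anticommutes with \(\Omega\), and hence it commutes with \(K\).

Put \(v=DS^{-1}Q\), where the inverse is taken on \(F\). We have \(vQ^T+Qv^T=2D\), so Lemma~\ref{leaf_lemma} applies. We also have \(vA=DS^{-1}KQ=Kv\), and so \(\W(v)=-3\T(v)\). It follows that \(\T(v)=0\). In other words, the quadratic form of \(DS^{-1}+S^{-1}D\) vanishes on every \(q_i-q_j\). By polarisation it vanishes on \(F\). In the basis \(e_a\) this reads \(D_{ab}(\lambda_a^{-1}+\lambda_b^{-1})=0\), which contradicts \(D\ne0\).

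Finally, the motion spans \(F+\Omega F\), and \(\dim\Omega F=k\).
\end{proof}

The second application concerns the deformations which are not linear maps of the configuration. These exist unless the configuration is a simplex.

\begin{propn}\label{trace}
At an energy minimum every unit vector \(\xi\in\ker Q\) satisfies
\begin{equation}\label{gap}
\langle A\xi,\xi\rangle\ge\max_a\omega_a^2\qquad\text{and}\qquad(k-3)\langle A\xi,\xi\rangle\ge\omega_1^2+\dots+\omega_k^2.
\end{equation}
\end{propn}
\begin{proof}
The variation \(v=e_a\otimes\xi\) has \(vQ^T=e_a(Q\xi)^T=0\), so it is tangent to the leaf. Lemma~\ref{leaf_lemma} gives
\[
\langle A\xi,\xi\rangle-\omega_a^2\ge3\sum_{i<j}\frac{m_im_j}{r_{ij}^3}(\xi_i-\xi_j)^2(u_{ij}\cdot e_a)^2.
\]
The first inequality follows. For the second, sum over \(a\). Each \(u_{ij}\) is a unit vector in \(F\), so by Eq.~\eqref{A_defn} the right-hand sides add up to \(3\langle A\xi,\xi\rangle\).
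\end{proof}

\begin{proof}[Proof of Theorem~\ref{low_thm}]
Proposition~\ref{double} gives the first claim, and with it \(d\ge2k\). If \(k<N-1\) then \(\ker Q\ne0\), and the second inequality in \eqref{gap} forces \(k\ge4\). This needs both \(d\ge8\) and \(N\ge6\). So if \(d\le7\) or \(N\le5\) we must have \(k=N-1\) and \(d\ge2N-2\). Conversely, when \(d\ge2N-2\) the regular simplex with equal masses gives an energy minimum, as we show in Example~\ref{regular}.
\end{proof}

For three bodies in \(\R^4\) the integrals confine some motions to compact sets \cite{ad23}. This cannot happen once a fourth body is added.

\begin{cor}
Suppose that \(d<2N-2\) and \(d\le7\). For any masses and any constants \(L_0\) and \(H_0\), the set of states with \(L=L_0\) and \(H\le H_0\) has no compact connected component.
\end{cor}
\begin{proof}
The set is semi-algebraic, so its components are relatively open. A point which minimises \(H\) over a compact component would therefore be an energy minimum.
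\end{proof}

\section{Widely Separated Masses}

When \(k\ge4\) the sum over directions no longer has a sign, and we must find a particular direction along the leaf in which the potential decreases. We argue by contradiction. Throughout this section we consider a sequence of energy minima with \(k<N-1\), along which \(m_{i+1}/m_i\to0\) for every \(i\).

\subsection{The Limiting Hessian}

After passing to a subsequence we may take \(k\) to be constant and identify each \(F\) with \(\R^k\). The scaling \((Q,P)\mapsto(tQ,t^{-1/2}P)\) preserves energy minima, so we may assume that the largest eigenvalue of \(A\) is \(1\). Then \(0\le K\le\Id\) on \(F\). By Proposition~\ref{trace} the largest eigenvalue is attained by a unit eigenvector \(\xi\in\ker Q\).

Let \(c_{ij}=m_j/r_{ij}^3\). Applying Eq.~\eqref{A_defn} to the vector with \(f_i=1/m_i\), \(f_j=-1/m_j\) and all other entries zero shows that \(c_{ij}+c_{ji}\le1\). It follows that
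\begin{equation}\label{lighter}
c_{ij}\le m_j/m_i\longrightarrow0\qquad\text{whenever }j>i.
\end{equation}
Pass to a further subsequence so that \(K\), the \(c_{ij}\), the \(u_{ij}\) and the numbers \(\sqrt{m_i}\,\xi_i\) converge, and so that all ratios of mutual distances converge in \([0,\infty]\). We mark the limits of \(K\), \(c_{ij}\) and \(u_{ij}\) with a bar, and write \(x_i=\lim\sqrt{m_i}\,\xi_i\).

In the orthonormal coordinates \(\hat v_i=\sqrt{m_i}\,v_i\), the terms of \(\W\) which couple \(\hat v_i\) to \(\hat v_j\) carry the factor \(\sqrt{c_{ij}c_{ji}}\), and this tends to zero. Hence
\begin{equation}\label{limit_W}
\W(v)=\sum_i\hat v_i\cdot W_i\hat v_i+o(|v|^2),\qquad W_i=\alpha_i\Id-\bar K-3\sum_{j<i}\bar c_{ij}\bar u_{ij}\bar u_{ij}^T,
\end{equation}
where \(\alpha_i=\sum_{j<i}\bar c_{ij}\). For the same reason the matrix of \(A\) in the coordinates \(\sqrt{m_i}f_i\) tends to \(\mathrm{diag}(\alpha_1,\dots,\alpha_N)\). Therefore every \(\alpha_i\le1\), with equality whenever \(x_i\ne0\).

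From now on we fix a body \(i\) with \(x_i\ne0\). Let \(j_1<\dots<j_p<i\) be the bodies \(j\) for which \(\bar c_{ij}>0\), and abbreviate
\[
c_s=\bar c_{ij_s},\qquad u_s=\bar u_{ij_s},\qquad\rho_s=r_{ij_s}.
\]
We have \(c_1+\dots+c_p=1\). Since \(\rho_s^3\) is comparable to \(m_{j_s}\), we also have \(\rho_{s+1}/\rho_s\to0\). One may picture \(j_1,j_2,j_3,\dots\) as a star, a planet, a moon, and so on.

\begin{lem}\label{chain}
For \(s=1,\dots,p\) we have
\[
\bar Ku_s=(c_1+\dots+c_s)u_s-3\sum_{t<s}c_t(u_t\cdot u_s)u_t.
\]
\end{lem}
\begin{proof}
Put \(j=j_s\) and \(g(y)=y/|y|^3\). Subtract the equations \(KQ=QA\) for bodies \(i\) and \(j\), and divide by \(\rho_s\), to obtain
\[
Ku_{ij}=(c_{ij}+c_{ji})u_{ij}+\sum_{l\ne i,j}\frac{m_l}{\rho_s}\big(g(q_i-q_l)-g(q_j-q_l)\big).
\]
The first term on the right tends to \(c_su_s\). The terms of the sum are of two kinds.

If \(r_{il}/\rho_s\to\infty\), then by Taylor's theorem the term tends to
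\[
\bar c_{il}(\Id-3\bar u_{il}\bar u_{il}^T)u_s.
\]
The bodies of this kind with \(\bar c_{il}>0\) are exactly the \(j_t\) with \(t<s\).

If \(r_{il}/\rho_s\) is bounded, then so is \(r_{jl}/\rho_s\). We must have \(l>j\), for otherwise \(c_{il}=c_{ij}(m_l/m_j)(\rho_s/r_{il})^3\) would be unbounded. The term has length at most \((c_{il}r_{il}+c_{jl}r_{jl})/\rho_s\). Here \(c_{jl}\to0\) by Eq.~\eqref{lighter}. Furthermore, either \(c_{il}\to0\), or else \(l=j_t\) with \(t>s\) and \(r_{il}/\rho_s\to0\). So the term tends to zero.
\end{proof}

\subsection{A Descent Direction on the Leaf}

We should like to move body \(i\) towards the nearest of its primaries, \(j_p\). The task is to do this while remaining on the leaf.

\begin{proof}[Proof of Theorem~\ref{separated_thm}]
If there is no such \(\epsilon\) then there is a sequence as above. By Lemma~\ref{chain} the span of \(u_1,\dots,u_{p-1}\) is invariant under the symmetric operator \(\bar K\). Let \(e\) be the orthogonal projection of \(u_p\) onto this span.

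Suppose first that \(e=0\), which includes the case \(p=1\). Then the lemma gives \(\bar Ku_p=u_p\). Hence \(u_p\cdot W_lu_p\le0\) for every \(l\), and \(u_p\cdot W_iu_p\le-3c_p\). The variation \(v=u_p\otimes\xi\) satisfies Eq.~\eqref{tangent}, and Eq.~\eqref{limit_W} gives
\[
\lim\W(v)=\sum_lx_l^2\;u_p\cdot W_lu_p\le-3c_px_i^2<0.
\]
This contradicts Lemma~\ref{leaf_lemma}.

Now suppose that \(e\ne0\). Projecting the equation for \(s=p\) in Lemma~\ref{chain} gives \((\Id-\bar K)e=3\sum_{t<p}c_t(u_t\cdot e)u_t\). Therefore
\begin{equation}\label{negative}
e\cdot W_ie=-3c_p(u_p\cdot e)^2=-3c_p|e|^4<0.
\end{equation}
Fix \(s<p\), put \(j=j_p\) and \(l=j_s\), and let
\[
y=\frac{q_j-q_l}{r_{jl}},\qquad z=\frac{q_i-q_j}{r_{jl}}.
\]
Since \(\rho_p/\rho_s\to0\) we have \(y\to u_s\) and \(z\to0\). Define a variation \(v^{(s)}\) which moves only these three bodies by
\[
m_iv_i^{(s)}=\sqrt{m_i}\,y,\qquad m_jv_j^{(s)}=-\sqrt{m_i}\,(y+z),\qquad m_lv_l^{(s)}=\sqrt{m_i}\,z.
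\]
It preserves the centre of mass, and
\[
v^{(s)}Q^T=\sqrt{m_i}\,r_{jl}\,(yz^T-zy^T)
\]
is antisymmetric. So \(v^{(s)}\) satisfies Eq.~\eqref{tangent} exactly. As \(j\) and \(l\) are much heavier than \(i\), we have \(\hat v_i^{(s)}\to u_s\), while \(\hat v_j^{(s)}\) and \(\hat v_l^{(s)}\) tend to zero.

Write \(e=\sum_{s<p}\beta_su_s\) and take \(v=\sum_{s<p}\beta_sv^{(s)}\). By Eqs.~\eqref{limit_W} and \eqref{negative} we find that \(\W(v)\to e\cdot W_ie<0\), which again contradicts Lemma~\ref{leaf_lemma}.

This proves that \(k=N-1\) once \(\epsilon\) is small. Proposition~\ref{double} then gives \(d\ge2N-2\).
\end{proof}

\section{Stability}

We turn to sufficient conditions. A RE is a critical point of the augmented Hamiltonian
\[
H-\langle P,\Omega Q\rangle=\tfrac12|P-\Omega Q|^2+V(Q)-\tfrac12\Tr(KQQ^T),
\]
which differs from \(H\) by a constant on each level set of \(L\). For a variation \((\delta Q,\delta P)=(v,\Omega v+w)\) its Hessian is
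\[
\HH(v,w)=|w|^2+\W(v).
\]
The linearised momentum constraint is
\begin{equation}\label{constraint}
wQ^T-Qw^T+\Omega D+D\Omega=0,\qquad\text{where }D=vQ^T+Qv^T.
\end{equation}

\begin{defn}
Let \(G_L\subset\mathbf O(d)\) be the stabiliser of the angular momentum. A RE is a \emph{\textbf{non-degenerate minimum}} if \(\HH\ge0\) on the solutions of Eq.~\eqref{constraint}, with equality only for vectors tangent to the \(G_L\)-orbit.
\end{defn}

We record two standard facts.

\begin{lem}\label{standard}
The \(G_L\)-orbit of a non-degenerate minimum is a strict local minimum of \(H\) on the level set of \(L\). A non-degenerate minimum in \(\R^{2k}\) whose angular momentum has rank \(2k\) persists under small changes of the masses, and it remains a non-degenerate minimum in \(\R^d\) for all \(d\ge2k\).
\end{lem}
\begin{proof}
Let \(Z\) be the RE. Suppose that states \(Z_\nu\) in the level set converge to the orbit without lying on it, and that \(H(Z_\nu)\le H(Z)\). After applying elements of \(G_L\) we may assume that \(Z\) is the point of the orbit nearest to \(Z_\nu\). Any limit of \((Z_\nu-Z)/|Z_\nu-Z|\) is orthogonal to the orbit, solves Eq.~\eqref{constraint}, and has \(\HH\le0\). This is impossible.

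If \(L\) has rank \(2k\) then the state spans \(\R^{2k}\). So \(L\) is a submersion there, as in Lemma~\ref{is_RE}, and \(G_L\) acts freely nearby. Thus \(H\) has a non-degenerate minimum in the usual sense on a quotient manifold which depends smoothly on the masses. This persists by the implicit function theorem. Finally, components \(v'',w''\) orthogonal to \(\R^{2k}\) do not affect the constraint on the other components, and they add the positive definite form \(|w''|^2+\langle v''A,v''\rangle\) to \(\HH\).
\end{proof}

\subsection{The Energy-Momentum Method}

Start with a configuration in \(F=\R^k\) which satisfies Eq.~\eqref{principal}. Let \(F'\) be a second copy of \(F\) with basis \(e_a'\). We obtain a RE in the orthogonal sum \(\R^{2k}=F\oplus F'\) by setting
\[
\Omega e_a=\omega_ae_a',\qquad\Omega e_a'=-\omega_ae_a.
\]
Its angular momentum in the plane of \(e_a\) and \(e_a'\) is \(\mu_a=\lambda_a\omega_a\).

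We say that two indices \(a\) and \(b\) have the same \emph{\textbf{type}} if \(\lambda_a=\lambda_b\) and \(\omega_a=\omega_b\). The RE is \emph{\textbf{well ordered}} if
\[
(\omega_a-\omega_b)(\mu_a-\mu_b)<0
\]
whenever \(a\) and \(b\) have different types. In that case \(\omega_a-\omega_b\), \(\mu_b-\mu_a\) and \(\lambda_b-\lambda_a\) all have the same sign, and \(G_L\) is a product of unitary groups, one for each type. Define the positive numbers
\[
\gamma_{ab}=\begin{cases}
\lambda_a\omega_a^2&\text{if $a$ and $b$ have the same type},\\[1ex]
\dfrac{\lambda_a\lambda_b(\omega_a^2-\omega_b^2)}{2(\lambda_b-\lambda_a)}&\text{otherwise}.
\end{cases}
\]

\begin{propn}\label{criterion}
A well-ordered RE is a non-degenerate minimum if the quadratic form
\[
\RR(h,v_\perp)=4\sum_{a,b}\gamma_{ab}h_{ab}^2+\langle v_\perp A,v_\perp\rangle-\langle Kv_\perp,v_\perp\rangle-3\T(hQ+v_\perp)
\]
is positive definite. Here \(h\) ranges over the symmetric operators on \(F\), and \(v_\perp\) ranges over the maps \(\D\to\R^{2k}\) which vanish on \(\xi_1,\dots,\xi_k\).
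\end{propn}
\begin{proof}
Write \(v=(M+M')Q+v_\perp\) with \(M\colon F\to F\) and \(M'\colon F\to F'\), and let \(h\) be the symmetric part of \(M\). Neither \(M'\) nor the antisymmetric part of \(M\) contributes to Eq.~\eqref{tidal}, so \(\T(v)=\T(hQ+v_\perp)\). By Eq.~\eqref{principal},
\begin{multline*}
\langle vA,v\rangle-\langle Kv,v\rangle=\sum_{a,b}(\omega_b^2-\omega_a^2)\lambda_b\big(M_{ab}^2+(M'_{ab})^2\big)\\
+\langle v_\perp A,v_\perp\rangle-\langle Kv_\perp,v_\perp\rangle.
\end{multline*}
The entries of \(D\) are
\[
\sigma_{ab}=e_a\cdot De_b=\lambda_bM_{ab}+\lambda_aM_{ba},\qquad\tau_{ab}=e_a'\cdot De_b=\lambda_bM'_{ab},\qquad e_a'\cdot De_b'=0.
\]
Put \(w_{ab}=e_a\cdot w\xi_b\) and \(w'_{ab}=e_a'\cdot w\xi_b\). The three blocks of Eq.~\eqref{constraint} read
\[
\sqrt{\lambda_b}\,w'_{ab}=-\omega_a\sigma_{ab},\qquad\omega_a\tau_{ba}=\omega_b\tau_{ab},
\]
\[
\sqrt{\lambda_b}\,w_{ab}-\sqrt{\lambda_a}\,w_{ba}=\omega_a\tau_{ab}-\omega_b\tau_{ba}.
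\]
The second lets us write \(\tau_{ab}=\omega_at_{ab}\) with \(t\) symmetric. The first and third then give
\begin{equation}\label{w_bound}
|w|^2\ge\sum_{a,b}\frac{\omega_a^2}{\lambda_b}\sigma_{ab}^2+\sum_{a<b}\frac{(\omega_a^2-\omega_b^2)^2}{\lambda_a+\lambda_b}t_{ab}^2.
\end{equation}
We insert this into \(\HH\) and collect the terms belonging to each unordered pair of indices.

A diagonal index contributes \(\omega_a^2\sigma_{aa}^2/\lambda_a=4\gamma_{aa}h_{aa}^2\). A pair \(a<b\) of the same type contributes \(2\omega_a^2\sigma_{ab}^2/\lambda_a=8\gamma_{ab}h_{ab}^2\). A pair of different types contributes
\begin{multline*}
\Big(\frac{\omega_a^2}{\lambda_b}+\frac{\omega_b^2}{\lambda_a}\Big)\sigma_{ab}^2+(\omega_b^2-\omega_a^2)(\lambda_bM_{ab}^2-\lambda_aM_{ba}^2)\\
+(\omega_a^2-\omega_b^2)\Big(\frac{\omega_a^2-\omega_b^2}{\lambda_a+\lambda_b}-\frac{\omega_a^2}{\lambda_b}+\frac{\omega_b^2}{\lambda_a}\Big)t_{ab}^2.
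\end{multline*}
By the identity \((\lambda_b-\lambda_a)(\lambda_bM_{ab}^2-\lambda_aM_{ba}^2)=\sigma_{ab}^2-4\lambda_a\lambda_bh_{ab}^2\), this is equal to
\begin{equation}\label{arnold}
8\gamma_{ab}h_{ab}^2+\frac{\mu_b^2-\mu_a^2}{\lambda_a\lambda_b}\left(\frac{\sigma_{ab}^2}{\lambda_b-\lambda_a}+\frac{\omega_a^2-\omega_b^2}{\lambda_a+\lambda_b}\,t_{ab}^2\right).
\end{equation}
The coefficients of \(\sigma_{ab}^2\) and \(t_{ab}^2\) are positive because the RE is well ordered. Hence \(\HH\ge\RR(h,v_\perp)\ge0\).

Suppose that \(\HH=0\). Then \(h=0\) and \(v_\perp=0\). For indices of different types we also have \(\sigma_{ab}=t_{ab}=0\), and so \(M_{ab}=M'_{ab}=0\). Equality holds in \eqref{w_bound}, and its right-hand side is now zero, so \(w=0\). Within each type \(M\) is antisymmetric and \(M'\) is symmetric. The matrix
\[
X=\begin{pmatrix}M&-M'\\M'&M\end{pmatrix}
\]
therefore lies in the Lie algebra of \(G_L\) and commutes with \(\Omega\). The variation is \((XQ,XP)\), which is tangent to the orbit.
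\end{proof}

\begin{rmk}
The second term in Eq.~\eqref{arnold} plays the part of the Arnold form in \cite{slm}. It only requires the faster planes of rotation to carry less angular momentum. This replaces the condition for \(\mathbf{SO}(3)\) that the rotation be about the axis of greatest inertia \cite{arathoon}.
\end{rmk}

To estimate the tidal form we use the norm
\begin{equation}\label{norm}
\|h\|^2=\langle hQA,hQ\rangle=\sum_{a,b}\lambda_b\omega_b^2h_{ab}^2,\qquad\text{which satisfies}\quad\T(hQ)\le\|h\|^2.
\end{equation}
The inequality holds term by term in Eqs.~\eqref{A_defn} and \eqref{tidal}.

\begin{ex}[The regular simplex]\label{regular}
Place \(N\) equal masses at the vertices of a regular simplex in \(F=\R^{N-1}\). Both \(A\) on \(\D\) and \(S\) on \(F\) are multiples of the identity, so there is only one type. There is no \(v_\perp\), and \(\RR\ge4\|h\|^2-3\|h\|^2\). We obtain a non-degenerate minimum in \(\R^{2N-2}\), and by Lemma~\ref{standard} in every higher dimension.
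\end{ex}

\subsection{Stability of Centred Simplices}

Let \(p_0,\dots,p_n\) be unit vectors in \(\R^n\) which form a regular simplex. They satisfy \(\sum p_i=0\) and \(\sum p_ip_i^T=\lambda\,\Id\), where \(\lambda=(n+1)/n\). The \emph{\textbf{centred simplex}} has a unit mass at each \(p_i\) and a mass \(m\) at the origin. We call the unit masses the \emph{\textbf{rim}}, and a pair consisting of the centre and a rim body a \emph{\textbf{spoke}}.

The coordinate functions are eigenvectors of \(A\), with a common eigenvalue \(\omega^2\). The kernel of \(Q\) is spanned by a unit vector \(\xi\) which is constant on the rim, and this is an eigenvector with some eigenvalue \(\alpha\). Since the edges of the simplex have squared length \((2n+2)/n\), Eq.~\eqref{A_defn} gives
\[
\omega^2=m+(n+1)\kappa_n,\qquad\alpha=m+n+1,\qquad\text{where }\kappa_n=\Big(\frac{n}{2n+2}\Big)^{3/2}.
\]
We also put
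\[
\Delta=\Big(1-\frac3n\Big)\alpha-\omega^2=(n+1)\Big(1-\frac3n-\kappa_n\Big)-\frac{3m}{n}.
\]

\begin{propn}\label{centred}
The centred simplex gives a non-degenerate minimum in \(\R^{2n}\) whenever
\begin{equation}\label{condition}
\Delta\,\omega^2>\frac{9m\alpha}{n}.
\end{equation}
This holds for \(m=1/10\) and all \(n\ge5\), and for \(m=1\) and all \(n\ge9\).
\end{propn}
\begin{proof}
There is one type, and \(v_\perp=e\otimes\xi\) for some \(e\in\R^{2n}\). Only the spokes contribute to \(\langle A\xi,\xi\rangle\), and each contributes \(\alpha/(n+1)\). Hence only the spokes contribute to \(\T(v_\perp)\), and
\[
\T(v_\perp)=\frac{\alpha}{n+1}\sum_i(p_i\cdot e)^2\le\frac{\alpha}{n}|v_\perp|^2.
\]
The part of \(\T(hQ)\) which comes from the spokes is at most
\[
m\sum_i|hp_i|^2=\frac{m}{\omega^2}\|h\|^2.
\]
We expand \(\T(hQ+v_\perp)\), bound the cross term by the Cauchy--Schwarz inequality on the spokes, and use Eq.~\eqref{norm}. The result is
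\begin{equation}\label{final}
\RR(h,v_\perp)\ge\|h\|^2-6\sqrt{\frac{m\alpha}{n\omega^2}}\,\|h\|\,|v_\perp|+\Delta|v_\perp|^2.
\end{equation}
The right-hand side is positive definite precisely when \eqref{condition} holds, and then Proposition~\ref{criterion} applies.

The numbers \(\kappa_n\) increase with \(n\) and stay below \(0.354\). We have \(0.2689<\kappa_5<0.2690\) and \(0.3018<\kappa_9<0.3019\). This gives the following bounds, each row of which implies \eqref{condition}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
&\Delta&\omega^2&9m\alpha/n\\\hline
m=1/10,\ n=5&>0.72&>1.71&=1.098\\
m=1/10,\ n\ge6&>0.97&>1.71&<1.098\\
m=1,\ n=9&>3.3&>4&=11\\
m=1,\ n\ge10&>3.5&>4&<11
\end{array}
\]
\end{proof}

\begin{rmk}\label{near_miss}
The central body rests in a potential well made by the rim. Such a well is possible because \(-1/r\) is strictly subharmonic in more than three dimensions, but it must also be deep enough to overcome the centrifugal force. For \(e\in F\) we have \(\W(e\otimes\xi)=\Delta|e|^2\), and for \(n=4\)
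\[
\Delta=5\Big(\frac14-\Big(\frac25\Big)^{3/2}\Big)-\frac{3m}{4},\qquad\text{where }\Big(\frac25\Big)^{3/2}=0.2529\dots
\]
So the centred 4-simplex is never an energy minimum, although for small \(m\) the two competing terms differ by only about one percent. We do not know whether some other 4-dimensional configuration of six or more bodies succeeds. By Theorem~\ref{low_thm}, this is the only way in which the bound \(d\ge2N-2\) could fail for \(d=8\) or \(9\).
\end{rmk}

\subsection{Stability of Clusters}

To trap many bodies we take \(J\ge2\) centred simplices, give each its own copy of \(\R^n\), and place them far apart. Let \(f_1,\dots,f_J\) be unit vectors which form a regular simplex in \(\R^{J-1}\). In \(F=(\R^n)^J\oplus\R^{J-1}\) put the rim and the centre of the \(j\)\textsuperscript{th} cluster at
\[
p_{j,i}+Rf_j\qquad\text{and}\qquad(R+\eta)f_j,
\]
where \(p_{j,i}\) is the vector \(p_i\) in the \(j\)\textsuperscript{th} copy of \(\R^n\). We call \((\R^n)^J\) the fast directions and \(\R^{J-1}\) the slow directions. There are \(N=J(n+2)\) bodies, and they span \(k=N-1-J\) dimensions. In what follows \(n\), \(m\) and \(J\) are fixed and \(R\to\infty\). The symbols \(\lambda\), \(\omega\) and \(\alpha\) keep their values for a single centred simplex.

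\begin{lem}\label{cluster_lemma}
For all large \(R\) there is an \(\eta\) with \(|\eta|\le1/R\) for which this configuration gives a well-ordered RE with two types. They satisfy
\[
\lambda_{\mathrm f}=\lambda,\quad\omega_{\mathrm f}\to\omega,\qquad\text{and}\qquad\lambda_{\mathrm s}\asymp R^2,\quad\omega_{\mathrm s}^2\asymp R^{-3}.
\]
\end{lem}
\begin{proof}
The configuration is symmetric under permutations of each rim and under permutations of the clusters. So the gravitational acceleration of a rim body has the form \(-\omega_{\mathrm f}^2p_{j,i}-b_1f_j\), and that of a centre has the form \(-b_0f_j\). Uniformly for \(|\eta|\le1\),
\[
b_0=\frac{(n+1)\eta}{(1+\eta^2)^{3/2}}+O(R^{-2}),\qquad b_1=-\frac{m\eta}{(1+\eta^2)^{3/2}}+O(R^{-2}).
\]
For large \(R\) the difference \(b_0/(R+\eta)-b_1/R\) has opposite signs at \(\eta=\pm1/R\). Choose a zero between them and put \(\omega_{\mathrm s}^2=b_1/R\). Then \(KQ=QA\), where \(K\) is \(\omega_{\mathrm f}^2\) on the fast directions and \(\omega_{\mathrm s}^2\) on the slow directions.

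The forces between clusters tend to zero, as does \(\eta\), so \(\omega_{\mathrm f}\to\omega\). The quantity \((n+1)b_1+mb_0\) is the total inward force on a cluster from the others. It is of exact order \(R^{-2}\), so \(\omega_{\mathrm s}^2\asymp R^{-3}\). The inertia tensor is \(\lambda\) on the fast directions and a scalar of order \(R^2\) on the slow ones. Hence \(\mu_{\mathrm s}\asymp R^{1/2}\) while \(\mu_{\mathrm f}\) is bounded, and the RE is well ordered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high_thm}]
Take \(m=1/10\), or \(m=1\) if \(n\ge9\), so that \eqref{condition} holds. By Lemma~\ref{standard} it is enough to find a non-degenerate minimum in \(\R^{2k}\), with \(k=N-1-J\). For \(J=1\) this is Proposition~\ref{centred}. For \(J\ge2\) we use the RE of Lemma~\ref{cluster_lemma}, and we show that \eqref{final} continues to hold with an error which is \(o(\|h\|^2+|v_\perp|^2)\), uniformly in \(h\) and \(v_\perp\).

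\emph{The terms in \(h\).} If \(a\) is fast and \(b\) is slow, then \(2\gamma_{ab}\) and \(\lambda_a\omega_a^2+\lambda_b\omega_b^2\) both tend to \(\lambda\omega^2\). Comparing with Eq.~\eqref{norm}, we get
\[
4\sum_{a,b}\gamma_{ab}h_{ab}^2\ge(4-o(1))\|h\|^2.
\]
The spokes have length at least \(1\). So their contribution to \(\T(hQ)\) is at most
\[
m\sum_{j,i}|h(p_{j,i}-\eta f_j)|^2=m\sum_{j,i}|hp_{j,i}|^2+m(n+1)\eta^2\sum_j|hf_j|^2.
\]
The first term on the right is at most \(m\|h\|^2/\omega_{\mathrm f}^2\). The second is at most a constant times \(\eta^2\|h\|^2/(\lambda_{\mathrm s}\omega_{\mathrm s}^2)\), which is \(O(1/R)\|h\|^2\).

\emph{The terms in \(v_\perp\).} Let \(\zeta\in\ker Q\). The fast components of \(Q\zeta=0\) show that \(\zeta\) takes a constant value \(y_j\) on the \(j\)\textsuperscript{th} rim. If \(z_j\) is its value at the \(j\)\textsuperscript{th} centre, the slow components show that \((n+1)y_j+m(1+\eta/R)z_j\) does not depend on \(j\). As \(\zeta\in\D\), it follows that the mass-weighted mean of \(\zeta\) over each cluster is \(o(|\zeta|)\). Therefore \(v_\perp\) is constant on each rim, and
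\[
v_\perp=\sum_je^{(j)}\otimes\xi^{(j)}+o(|v_\perp|)
\]
for some vectors \(e^{(j)}\in\R^{2k}\), where \(\xi^{(j)}\) is the vector \(\xi\) of the \(j\)\textsuperscript{th} cluster extended by zero. The forms \eqref{A_defn} and \eqref{tidal} converge to the sums of the corresponding forms for the isolated clusters. Hence
\[
\langle v_\perp A,v_\perp\rangle-\langle Kv_\perp,v_\perp\rangle\ge(\alpha-\omega^2-o(1))|v_\perp|^2,\qquad\T(v_\perp)\le\Big(\frac\alpha n+o(1)\Big)|v_\perp|^2.
\]

\emph{The cross term.} Pairs within a rim contribute nothing to the cross term in \(\T(hQ+v_\perp)\). Pairs from different clusters contribute at most \(\|h\|^2\) to \(\T(hQ)\) and \(O(R^{-3})|v_\perp|^2\) to \(\T(v_\perp)\). Applying the Cauchy--Schwarz inequality to these pairs and to the spokes separately, we find that the cross term is at most
\[
\left(2\sqrt{\frac{m\alpha}{n\omega^2}}+o(1)\right)\|h\|\,|v_\perp|.
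\]

Together with \(\T(hQ)\le\|h\|^2\), these estimates give \eqref{final} with the stated error. So \(\RR\) is positive definite for large \(R\), and Proposition~\ref{criterion} completes the proof.
\end{proof}

We finish with the dynamical consequence. It follows by Dirichlet's argument, in the form used for compact groups in \cite{montaldi}.

\begin{cor}
The RE in Theorem~\ref{high_thm} are Lyapunov stable modulo \(\mathbf O(d)\). In particular, for a non-empty open set of masses the problem of \(7J\) bodies in \(\R^{12J-2}\) has a non-empty open set of solutions which stay bounded and away from collisions for all time. The same is true of \(11J\) equal masses in \(\R^{20J-2}\).
\end{cor}
\begin{proof}
Let \(H_0\) and \(L_0\) be the energy and angular momentum of the RE. The function
\[
|H-H_0|+\dist(L,\mathbf O(d)\cdot L_0)
\]
is continuous, non-negative, \(\mathbf O(d)\)-invariant and conserved. Any zero can be rotated into the level set \(L=L_0\). If the zero is close to the \(\mathbf O(d)\)-orbit of the RE, then by compactness of the group the rotated state is close to the \(G_{L_0}\)-orbit, and by strictness it lies on that orbit. So the \(\mathbf O(d)\)-orbit is a compact and isolated zero set of a conserved non-negative function, and is therefore stable.
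\end{proof}

\end{document}
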